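\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\Sl}{\mathfrak{sl}_2(\C)}

\begin{document}

\title[The two fluxes of a Bryant surface]
{A Short Proof of the Equivalence of the Two Fluxes for Bryant Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daniel's theorem that, on a surface of constant mean
curvature $1$ in hyperbolic space, the flux of Killing fields and the flux matrix
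of Rossman, Umehara and Yamada determine each other. We show that the integrals
defining the first flux, when applied to the matrix-valued form $\rmd x\,x^{-1}$,
give exactly $4\pi$ times the flux matrix. The formulae for translations and
rotations, and the flux polynomial, follow by taking a trace.
\end{abstract}

\maketitle

\section{Introduction}

A surface in hyperbolic $3$-space $\h^3$ is called a Bryant surface if the average
of its principal curvatures is $1$ at every point. Bryant (\cite{bryant}) showed
that, when $\h^3$ is viewed as a set of Hermitian matrices, such a surface can be
written $f=FF^*$ with $F$ holomorphic.

Two fluxes are attached to a loop on a Bryant surface. The flux of a Killing
field, due to Korevaar, Kusner, Meeks and Solomon (\cite{kkms}, following
\cite{kks}), involves an integral along the loop and an integral over a disk
spanning it. The flux matrix $\Phi$, due to Rossman, Umehara and Yamada
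(\cite{ruy}), is a period of $\rmd F\,F^{-1}$. The latter authors suggested that
the two should be related, and Daniel (\cite{daniel}, theorems 1, 2 and 3) proved
that they are equivalent. He works in the upper half-space. He writes down the
Killing fields of translations and of rotations, finds a primitive for the disk
integrand in each case, and expands the resulting line integrals in the entries
of $F$ until three residues appear.

More recently, Burstall, Carberry, Hertrich-Jeromin and Pedit (\cite{bchp},
section 4) proved that, for any constant mean curvature surface in a
$3$-dimensional space form, the flux of Killing fields corresponds to the
cohomology class of the retraction form, an object of the theory of isothermic
surfaces built from the Hopf differential. To reach the flux matrix by this route,
one must in addition pass from their light cone model to $2\times2$ matrices and
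compare the retraction class with the periods of $\rmd F\,F^{-1}$.

In this paper, we obtain Daniel's theorem directly from the one-form
$\theta=\rmd x\,x^{-1}$ on $\h^3$. The components of $\theta$ are dual to the
Killing fields, and $\theta$ is proportional to its own curl
(lemma \ref{theta}). Thus the disk integral becomes a line integral of $\theta$
itself. Adding it to the conormal integral leaves only the $(1,0)$-part of
$f^*\theta$, which is $\rmd F\,F^{-1}$ (theorem \ref{main}). This one computation
covers all Killing fields and all loops, and it uses neither coordinates on the
surface nor the Hopf differential. Daniel's explicit formulae are then read off
from a product of two matrices (theorem \ref{polynomial}), and the equivalence
follows (corollary \ref{equivalence}). We do not revisit the second part of
\cite{daniel}, which applies these formulae to embedded ends.

The ingredients have precedents. A single primitive with values in the Lie
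algebra, serving all Killing fields at once, is used in \cite{bchp}. Schmitt,
Kilian, Kobayashi and Rossman (\cite{skkr}, lemma 2.3) express the mean curvature
of a surface in $\h^3$ through $f^{-1}\rmd f$. The cancellation of the
$(0,1)$-part is the mechanism that produces the chiral currents of the
Wess-Zumino-Witten model (\cite{witten}; see \cite{gawedzki} for the model with
target $\h^3$). Our contribution is to use it to compare the two fluxes.

\section{Preliminaries and notations} \label{prel}

We regard $\h^3$ as the set of positive definite Hermitian $2\times2$ matrices of
determinant $1$. As in \cite{daniel}, the point $(\zeta,w)=(u+iv,w)$ of the upper
half-space is the matrix
\begin{equation} \label{model}
x=\frac1w\begin{pmatrix}1&\bar\zeta\\ \zeta&|\zeta|^2+w^2\end{pmatrix},
\end{equation}
and $(u,v,w)$ gives the orientation. We write $\langle\,,\rangle$ for the
hyperbolic metric and $\times$ for the associated cross product. At the identity
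matrix $I$, the direct orthonormal basis $(\partial_u,\partial_v,\partial_w)$ is
$$e_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
e_3=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
These matrices anticommute, their squares equal $I$, and $e_1e_2=-ie_3$,
$e_2e_3=-ie_1$, $e_3e_1=-ie_2$. In other words,
\begin{equation} \label{pauli}
UV=\langle U,V\rangle I-i\,U\times V\qquad\text{for } U,V\in T_I\h^3.
\end{equation}

The direct isometries are the maps $x\mapsto LxL^*$ with $L\in\SL$, and they act
transitively. The Killing fields are therefore the fields
$$Y_\xi(x)=\xi x+x\xi^*,\qquad\xi\in\Sl.$$
We identify a point $\zeta$ of the asymptotic boundary
$\bar\C=\C\cup\{\infty\}$ with the line of $\C^2$ spanned by $(1,\zeta)^t$, and
$\infty$ with the line spanned by $(0,1)^t$. Then $L$ acts on $\bar\C$ as it acts
on lines. The geodesic from $\cC\in\bar\C$ to $\cD\in\bar\C$ is written
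$(\cC,\cD)$.

Throughout, $f:M\to\h^3$ is a conformally parametrized Bryant surface, given with
its Bryant representation (\cite{bryant}):
$$f=FF^*,\qquad F=\begin{pmatrix}A&B\\C&D\end{pmatrix},$$
where $F$ is a holomorphic map from the universal cover of $M$ to $\SL$. Since
$F^*$ is antiholomorphic, the $(1,0)$-part of $\rmd f$ is
$\partial f=\rmd F\,F^*$, and so
\begin{equation} \label{holo}
\partial f\,f^{-1}=\rmd F\,F^{-1}.
\end{equation}
In particular $\rmd F\,F^{-1}$ is a single-valued holomorphic form on $M$. We
denote by $J$ the complex structure of $M$, and by $N$ the unit normal that is
positive for the orientation of $M$. This normal is the mean curvature vector
$\vec H$ (we check the sign in remark \ref{sign}).

Let $\Gamma:\R/2\pi\mathbb{Z}\to M$ be a smooth loop. Its \emph{flux matrix} is
$$\Phi=-\frac1{2i\pi}\int_\Gamma\rmd F\,F^{-1}.$$
Multiplying out $\rmd F\,F^{-1}$, which is traceless, we get
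\begin{equation} \label{entries}
4\pi\Phi=\begin{pmatrix}\varphi_1&\varphi_2\\-\varphi_0&-\varphi_1\end{pmatrix},
\qquad\text{where}\quad
\left\{\begin{aligned}
\varphi_0&=-2i\textstyle\int_\Gamma(D\,\rmd C-C\,\rmd D),\\
\varphi_1&=-2i\textstyle\int_\Gamma(C\,\rmd B-D\,\rmd A),\\
\varphi_2&=-2i\textstyle\int_\Gamma(B\,\rmd A-A\,\rmd B).
\end{aligned}\right.
\end{equation}

The \emph{flux of a Killing field} $Y$ through $\Gamma$ is
$$\varphi(Y)=\int_\Gamma\langle\eta,Y\rangle\,\rmd s
-2\int_K\langle\nu,Y\rangle\,\rmd\sigma.$$
Here $\eta$ is the unit conormal pointing to the left of $\Gamma$, $K$ is a disk
bounded by $f(\Gamma)$, and $\rmd s$, $\rmd\sigma$ are the length and area
elements. Following \cite{daniel}, the unit normal $\nu$ of $K$ is the one that
induces on $\partial K$ the direction $T$ for which $(T,\eta,-N)$ is direct. This
direction is opposite to that of $\Gamma$. Hence, if $K$ is parametrized by a
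smooth map $k(a+ib)$ on the closed unit disk with $k(e^{it})=f(\Gamma(t))$, then
\begin{equation} \label{normals}
\eta\,\rmd s=\rmd f(J\Gamma')\,\rmd t,\qquad
\nu\,\rmd\sigma=-k_a\times k_b\,\rmd a\,\rmd b.
\end{equation}
These expressions give a meaning to $\varphi(Y)$ even when $\Gamma$ or $k$ is not
an immersion.

For an end $E$ parametrized by a punctured disk, both fluxes are taken through a
counterclockwise circle around the puncture. Then $\eta$ points towards the
puncture, as required in \cite{daniel}, and \eqref{entries} reads
$$\varphi_0=4\pi\Res(D\,\rmd C-C\,\rmd D),\qquad
\varphi_1=4\pi\Res(C\,\rmd B-D\,\rmd A),$$
$$\varphi_2=4\pi\Res(B\,\rmd A-A\,\rmd B).$$
The end is not assumed to be regular, embedded or of finite total curvature.

\section{Flux of Killing fields}

\subsection{Flux of an arbitrary Killing field}

Let $\theta=\rmd x\,x^{-1}$. This is the matrix-valued one-form on $\h^3$ given
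by $\theta(U)=Ux^{-1}$ for $U\in T_x\h^3$.

\begin{lemma} \label{theta}
For all $\xi\in\Sl$ and all $U,V\in T_x\h^3$, we have
\begin{align}
\langle U,Y_\xi\rangle&=\re\tr\bigl(\xi\,\theta(U)\bigr), \label{dual}\\
i\,\rmd\theta(U,V)&=2\,\theta(U\times V). \label{curl}
\end{align}
\end{lemma}

\begin{proof}
The direct isometry $x\mapsto LxL^*$ pulls $\theta$ back to $L\theta L^{-1}$ and
sends $Y_\xi$ to $Y_{L\xi L^{-1}}$. So it is enough to check both identities at
$x=I$, where $\theta(U)=U$. There, \eqref{pauli} gives
$$\langle U,Y_\xi\rangle=\tfrac12\tr\bigl((\xi+\xi^*)U\bigr)=\re\tr(\xi U).$$
Moreover $\rmd\theta=-\rmd x\wedge\rmd(x^{-1})=\theta\wedge\theta$, so
\eqref{pauli} also gives
\[
\rmd\theta(U,V)=UV-VU=-2i\,U\times V.\qedhere
\]
\end{proof}

\begin{thm} \label{main}
For every loop $\Gamma$ on a Bryant surface, we have
\begin{equation} \label{matrixflux}
\int_\Gamma\theta(\eta)\,\rmd s-2\int_K\theta(\nu)\,\rmd\sigma=4\pi\Phi.
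\end{equation}
Consequently, the flux through $\Gamma$ of any Killing field $Y_\xi$ is
\begin{equation} \label{trace}
\varphi(Y_\xi)=4\pi\re\tr(\xi\Phi).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{normals}, \eqref{curl} and Stokes's formula,
$$-2\int_K\theta(\nu)\,\rmd\sigma
=i\iint\rmd\theta(k_a,k_b)\,\rmd a\,\rmd b=i\int_\Gamma\rmd f\,f^{-1}.$$
Using \eqref{normals} for the conormal term, and then \eqref{holo}, we find that
the left-hand side of \eqref{matrixflux} is
$$\int_\Gamma(\rmd f\circ J+i\,\rmd f)\,f^{-1}
=2i\int_\Gamma\partial f\,f^{-1}
=2i\int_\Gamma\rmd F\,F^{-1}=4\pi\Phi.$$
Multiply \eqref{matrixflux} by $\xi$ and take the real part of the trace. By
\eqref{dual}, this gives \eqref{trace}.
\end{proof}

\begin{rem}
We did not assume that $\varphi(Y)$ is independent of $K$ and depends only on the
homology class of $\Gamma$. Both facts follow from \eqref{trace}, since
$\rmd F\,F^{-1}$ is closed.
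\end{rem}

\begin{rem} \label{sign}
The proof uses the formulae \eqref{normals} but not the equality $N=\vec H$, and
it confirms this equality. Indeed, let $\Gamma$ be the oriented boundary of a
small disk $S\subset M$, and let $K=f(S)$. Then $\Phi=0$, $\nu=-N$, and $\eta$
points into $S$. The tangential part of a Killing field $Y$ has divergence
$2\langle\vec H,Y\rangle$ on $M$, so
$$0=\varphi(Y)=2\int_S\langle N-\vec H,Y\rangle\,\rmd\sigma.$$
Since $S$ is arbitrary and Killing fields span each tangent space, $N=\vec H$.
\end{rem}

\subsection{Killing fields associated to translations and rotations}

For distinct points $\cC,\cD\in\bar\C$, let $\xi_{\cC,\cD}\in\Sl$ be the matrix
with eigenvalue $-\frac12$ on the line $\cC$ and $\frac12$ on the line $\cD$. It
depends continuously on $(\cC,\cD)$. When both points are finite, we have
\begin{equation} \label{generator}
\xi_{\cC,\cD}=\frac1{\cC-\cD}
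\begin{pmatrix}\frac12(\cC+\cD)&-1\\[2pt] \cC\cD&-\frac12(\cC+\cD)\end{pmatrix},
\end{equation}
as one sees by applying the right-hand side to $(1,\cC)^t$ and $(1,\cD)^t$.

\begin{lemma} \label{killing}
Let $\xi=\xi_{\cC,\cD}$. Then $Y_\xi$ generates the unit speed translation along
$(\cC,\cD)$, and $Y_{i\xi}$ generates the unit speed rotation, in the direct
sense, about $(\cC,\cD)$.
\end{lemma}

\begin{proof}
After conjugating by a direct isometry, we may suppose that
$(\cC,\cD)=(0,\infty)$, so that $\xi=\mathrm{diag}(-\frac12,\frac12)$. By
\eqref{model}, for $\lambda\in\C$ the matrix $\exp(\lambda\xi)$ acts by
$(\zeta,w)\mapsto(e^\lambda\zeta,|e^\lambda|w)$. This is the translation of
length $t$ if $\lambda=t$, and the rotation of angle $t$ if $\lambda=it$.
\end{proof}

\subsection{Flux polynomial and equivalence of the two fluxes}

We can now recover theorems 1, 2 and 3 of \cite{daniel}, for an end or for any
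loop.

\begin{thm} \label{polynomial}
Let $\Gamma$ be a loop on a Bryant surface, let $\varphi_0$, $\varphi_1$,
$\varphi_2$ be given by \eqref{entries}, and set
$$P_\Gamma(X_1,X_2)=\varphi_2X_1X_2+\varphi_1(X_1+X_2)+\varphi_0.$$
For all distinct $\cC,\cD\in\bar\C$, the Killing fields associated to the
translation along $(\cC,\cD)$ and to the rotation about $(\cC,\cD)$ have
respective fluxes
$$\re\left(\frac{P_\Gamma(\cC,\cD)}{\cC-\cD}\right)\qquad\text{and}\qquad
-\im\left(\frac{P_\Gamma(\cC,\cD)}{\cC-\cD}\right)$$
through $\Gamma$, the quotient being understood as a limit if $\cC$ or $\cD$ is
$\infty$. No other polynomial in $\C[X_1,X_2]$ has this property.
\end{thm}

\begin{proof}
From \eqref{entries} and \eqref{generator} we get
$$4\pi\tr(\xi_{\cC,\cD}\Phi)
=\frac{\varphi_1(\cC+\cD)+\varphi_0+\varphi_2\cC\cD}{\cC-\cD}
=\frac{P_\Gamma(\cC,\cD)}{\cC-\cD}.$$
By continuity this remains true when $\cC$ or $\cD$ is $\infty$. By lemma
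\ref{killing}, the two fluxes are given by \eqref{trace} with
$\xi=\xi_{\cC,\cD}$ and $\xi=i\xi_{\cC,\cD}$, which proves the formulae. These
formulae prescribe the value of the polynomial at every pair of distinct complex
numbers, so it is unique.
\end{proof}

The polynomial $P_\Gamma$ is symmetric, and
$P_\Gamma(X,X)=\varphi_2X^2+2\varphi_1X+\varphi_0$ is the flux polynomial of
\cite{daniel}.

\begin{cor} \label{equivalence}
For an end of a Bryant surface, and more generally for any homology class of
loops on the surface, each of the following determines the other two:
\begin{itemize}
\item the flux matrix;
\item the flux polynomial;
\item the fluxes of the Killing fields associated to all translations and
rotations.
\end{itemize}
\end{cor}

\begin{proof}
For a loop, each of the three is equivalent to the triple
$(\varphi_0,\varphi_1,\varphi_2)$, by \eqref{entries} and theorem
\ref{polynomial}. The relations between them are linear, so they extend to sums
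of loops.
\end{proof}

\end{document}
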